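# Exact Stoner criterion and a textured phase in a repulsive Fermi gas with large mass imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-component Fermi gas with short-range repulsion in the limit of a large mass ratio, starting from the many-body Hamiltonian. We first prove that, in both three and two dimensions, the modified Stoner criterion $g\sqrt{\nu_\uparrow\nu_\downarrow}=1$ is exactly the limit of stability of the uniform mixture. The proof rests on a new estimate: second-order perturbation theory for a Fermi sea holds uniformly in the volume for every weak potential, whatever length scales it contains. Secondly, we show that the mean-field phase diagram is exact at weak and at strong coupling. In three dimensions it is exact at all couplings if the Lieb–Thirring conjecture holds. Finally, we prove that it fails in two dimensions, where at every composition the direct transition is replaced by a window of textured ground states.

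## I. Introduction

Ultracold Fermi gases offer a direct test of Stoner's proposal that repulsion alone can separate two spin species. With equal masses the predicted transition lies at $k_{\rm F}a\sim1$. There the theory has no small parameter, and experiments compete with rapid pairing [1]. A mixture of two different atoms has a further control parameter, the mass ratio.

Von Keyserlingk and Conduit [2] developed the mean-field theory of this mixture. They derived the criterion $g\sqrt{\nu_\uparrow\nu_\downarrow}=1$, where $\nu_\sigma$ are the densities of states, mapped the phase diagram, and found no instability towards long-wavelength textures. They left open what mass imbalance does to textured phases beyond mean-field theory. Cui and Ho [3] showed by an energy comparison that a large mass ratio moves phase separation to weak coupling. In two dimensions their mean-field analysis gives a direct transition from a uniform mixture to pure domains. Later work added quantum Monte Carlo and second-order corrections [4,5]. Rigorous results cover the energy of the dilute equal-mass gas, far from any instability [6], and segregation on a lattice [7]. None of these derives the criterion from the continuum many-body Hamiltonian.

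Diluteness alone does not justify the mean-field picture. Near the instability, the potential exerted by the heavy atoms is comparable to the Fermi energy of the light atoms, and it can vary on the scale of their spacing. Inhomogeneous states therefore compete at leading order and must be controlled.

In Sec. II we obtain the exact equation of state at large mass ratio and use it to prove the Stoner criterion. In Sec. III we compare the resulting phase diagram with that of Ref. [2]. In Sec. IV we establish the textured phase in two dimensions. Section V summarizes the results and their limits.

## II. Formalism

We work at zero temperature in $d=2$ or $3$ dimensions, with $\hbar=2m_\downarrow=1$. Light atoms at $x_i$ and heavy atoms at $y_j$ are confined by hard walls to $\Lambda=[0,L]^d$, with $L$ an integer. The Hamiltonian is

$$H=-\sum_i\Delta_{x_i}-\frac1M\sum_j\Delta_{y_j}+\sum_{i,j}v(x_i-y_j),\qquad M=\frac{m_\uparrow}{m_\downarrow}.\tag{1}$$

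Here $v(x)=a^{-2}v_0(|x|/a)$, where $v_0\ge0$ is fixed, has finite range, and is bounded apart from a possible hard core. We normalize $v_0$ so that $a$ is the scattering length of $-\Delta+v$. The coupling is $g=4\pi a$ for $d=3$ and $g=2\pi/|\ln a|$ for $d=2$.

The two Fermi pressures are comparable when $n_\uparrow/n_\downarrow$ is of order $Z=M^{d/(d+2)}$. We therefore write

$$n_\downarrow=\rho,\quad n_\uparrow=Zn,\quad \mu_\downarrow=\mu,\quad \mu_\uparrow=\mu'/Z,\quad g=G/Z,\tag{2}$$

and let $M\to\infty$ with the rescaled quantities fixed, always after $L\to\infty$. In three dimensions this means $k_{{\rm F}\uparrow}a\propto M^{-2/5}$.

Let $t(\rho)$ be the ideal-gas energy density, equal to $2\pi\rho^2$ for $d=2$ and $\frac35(6\pi^2)^{2/3}\rho^{5/3}$ for $d=3$. Its Legendre transform is the pressure $p(\mu)$, and $\nu=1/t''$ is the density of states. The mean-field energy and Stoner parameter of Ref. [2] become

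$$e_{\rm MF}=t(\rho)+t(n)+G\rho n,\qquad \lambda=g\sqrt{\nu_\uparrow\nu_\downarrow}=G\sqrt{\nu(\rho)\nu(n)}.\tag{3}$$

Neither depends on $M$, so the limit retains the whole mean-field phase diagram. The mean-field pressure is $P_{\rm St}=\max_{\rho,n\ge0}(\mu\rho+\mu'n-e_{\rm MF})$. Throughout, $x_-=\max(-x,0)$, and constants $C$ are independent of $M$ and $L$.

### A. Many-body equation of state

The spacing of the heavy atoms is of order $h=Z^{-1/d}$. Divide $\Lambda$ into cubic cells whose side $s$ is the power of two with $h^{1/2}\le s<2h^{1/2}$. For a heavy configuration $Y$, let $n_Y(x)$ be the number of heavy atoms in the cell containing $x$, divided by $Zs^d$.

Put $K=H-\mu N_\downarrow-\mu'N_\uparrow/Z$. For an interval $I$, define $P_M^I=-\lim_L L^{-d}\inf\langle K\rangle$, where the infimum runs over wave functions supported on configurations with $n_Y\in I$ in every cell. (Upper and lower limits in $L$ obey the same bounds below.) We use two choices:

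- $I=[0,\infty)$ gives the equilibrium pressure, and we omit the superscript.
- $I=[n_0-\delta,n_0+\delta]$, with $0<\delta<n_0$, gives a restricted ensemble of the kind used by Penrose and Lebowitz to define metastable phases [8]. The light atoms remain unconstrained.

The limit is described by a quantum gas of light atoms coupled to a Thomas–Fermi fluid of heavy atoms. A functional of this type was used for attractive clusters in Ref. [9]. For a density matrix $0\le\gamma\le1$ in $\Lambda$ with density $\rho_\gamma$, define

$$\mathcal F[\gamma,n]={\rm Tr}(-\Delta-\mu)\gamma+\int_\Lambda\big[t(n)-\mu'n+Gn\rho_\gamma\big],\tag{4}$$

$$\Phi_L[n]=\min_\gamma\mathcal F=-{\rm Tr}(-\Delta+Gn-\mu)_-+\int_\Lambda\big[t(n)-\mu'n\big].\tag{5}$$

Let $P^I_\infty$ be the supremum of $-\Phi_L[n]/L^d$ over $L$ and over profiles $n(x)\in I$. Tiling a large box with small ones shows that the supremum over $L$ is also the limit $L\to\infty$.

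**Result 1.** *We have $P_M^I\to P_\infty^I$ as $M\to\infty$. Moreover, with $\varepsilon_M=Ch^{1/5}$, as quadratic forms*

$$K\ge(1-\varepsilon_M)\,\Phi_L[n_Y]-C\varepsilon_ML^d.\tag{6}$$

The proof combines Dyson's treatment of short-range repulsion [10] with the homogenization of many small obstacles [11].

*Preliminaries.* For $U\ge0$, the Fermi projection of $-\Delta+U-\mu$ is bounded by $e^{\mu}e^{\Delta-U}$. By the Feynman–Kac formula its density is at most $C$. Using it as a trial state for a second potential $U'\ge0$ gives

$$\big|{\rm Tr}(-\Delta+U-\mu)_--{\rm Tr}(-\Delta+U'-\mu)_-\big|\le C\int|U-U'|.\tag{7}$$

Each trace is at most $CL^d$, so also

$$\int t(n)\le2\Phi_L[n]+CL^d.\tag{8}$$

Set $b=h^{11/10}$, which exceeds the range of $v$ for large $M$. The minimum of $\int_{|x|<b}(|\nabla f|^2+v|f|^2)$ with $f=1$ on the boundary is $g_b=4\pi a/(1-a/b)$ for $d=3$ and $g_b=2\pi/\ln(b/a)$ for $d=2$ [12]. Thus $g_b\ge g$ and $g_b/g\to1$. The minimizer $f_b$ is radial, nonnegative and nondecreasing, and is harmonic beyond the range of $v$. Its explicit form there gives $\int(1-f_b^2)\le C(gb^2+a^d)$. We extend $f_b$ by $1$ outside the ball.

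*Lower bound.* Fix $Y$ and let $H_Y=-\Delta+\sum_jv(\cdot-y_j)$. Call a heavy atom *good* if the ball $B_j$ of radius $b$ around it lies in its cell and no other heavy atom is within $2b$. We discard the potentials of the remaining atoms.

In a good ball write a light orbital as $\psi=\psi_0(r)+\psi_\perp$, where $\psi_0$ is its spherical average. The two parts contribute separately to the energy, and the first contributes at least $g|\psi_0(b)|^2$. Define $\tilde\psi\in H_0^1(\Lambda)$ by replacing $\psi_0(r)$ with the constant $\psi_0(b)$ in every good ball. Poincaré's inequality gives

$$\|\psi-\tilde\psi\|\le b\|\nabla\psi\|,\qquad \int_{B_j}|\psi_\perp|^2\le b^2\int_{B_j}|\nabla\tilde\psi|^2.$$

With $w=g/|B_j|=O(h^{-d/10})$ and $U_B=w\sum_{\rm good}1_{B_j}$, we obtain

$$\langle\psi,H_Y\psi\rangle\ge(1-wb^2)\|\nabla\tilde\psi\|^2+\int U_B|\tilde\psi|^2.\tag{9}$$

Now replace $U_B$ by its cell average $U$. By the $L^1$ Poincaré inequality for $|\tilde\psi|^2$, the error is at most $Cws(\|\nabla\tilde\psi\|^2+\|\tilde\psi\|^2)$, and $ws=O(h^{1/5})$.

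On the spectral subspace $H_Y\le\mu$, the linear map $\psi\mapsto\tilde\psi$ changes norms by a factor $1+O(b)$. By the min–max principle, each eigenvalue of $H_Y$ below $\mu$ is at least the corresponding eigenvalue of $-\Delta+U$ minus $Ch^{1/5}$. There are at most $CL^d$ such eigenvalues. Since $\int|Gn_Y-U|=gN_{\rm bad}$, where $N_{\rm bad}$ counts the atoms that are not good, Eq. (7) yields

$${\rm Tr}(H_Y-\mu)_-\le{\rm Tr}(-\Delta+Gn_Y-\mu)_-+Ch^{1/5}L^d+CgN_{\rm bad}.\tag{10}$$

We bound $N_{\rm bad}$ using the heavy kinetic energy $E_\uparrow=-M^{-1}\sum_j\Delta_{y_j}$ and Neumann boxes [13].

- Two atoms within $2b$ share a cube of side $4b$ in one of $2^d$ shifted grids. In such a cube, $j\ge2$ fermions have kinetic energy at least $(j-1)\pi^2/(16b^2M)$. These atoms contribute at most $Cgb^2ME_\uparrow\le Ch^{1/5}E_\uparrow$ to $gN_{\rm bad}$.
- The other bad atoms have disjoint balls within $2b$ of a cell face. They contribute at most $Cw(b/s)L^d\le Ch^{1/5}L^d$.

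Finally, summing the lowest Neumann eigenvalues in each cell gives

$$E_\uparrow\ge\int t(n_Y)-C\frac hs\int\big[1+t(n_Y)\big].\tag{11}$$

Together these bounds give $K\ge\Phi_L[n_Y]-Ch^{1/5}\int[1+t(n_Y)]$. Equation (8) then gives Eq. (6), and hence $\limsup P_M^I\le P^I_\infty$.

*Upper bound.* Fix a box of integer side, a continuous profile $n(x)\in I$, and finitely many smooth orthonormal light orbitals supported in the interior, with projection $\gamma$. By Eq. (7) and approximation of the orbitals in $H^1$, such data approach the infimum of $\mathcal F$.

In each cell fill the lowest Dirichlet modes with heavy atoms, choosing the occupations so that $n_Y\in I$ and $n_Y\to n$ uniformly. Their kinetic energy tends to $\int t(n)$. Let $\Psi_0$ be the product of the light and heavy Slater determinants, and take

$$\Psi=F\Psi_0,\qquad F=f_b\big(\min_{i,j}|x_i-y_j|\big).$$

In the state $\Psi_0$ we have $\langle1-F^2\rangle\le CZ\int(1-f_b^2)\to0$. Also, since $f_b$ is nondecreasing,

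$$\sum_i|\nabla_{x_i}F|^2+F^2\sum_{ij}v(x_i-y_j)\le\sum_{ij}\big(|\nabla f_b|^2+vf_b^2\big)(x_i-y_j).$$

The expectation of the right side tends to $G\int n\rho_\gamma$. After integration by parts, the rest of the light kinetic energy is ${\rm Re}\langle F^2\Psi_0,-\sum_i\Delta_{x_i}\Psi_0\rangle$. This tends to ${\rm Tr}(-\Delta\gamma)$ because the light orbitals are fixed and smooth.

The gradient of $F$ in the heavy coordinates has the same size as in the light ones, so its mean square is bounded. Because of the prefactor $1/M$, it does not change the limit of $E_\uparrow$. Thus $\limsup\langle K\rangle_\Psi\le\mathcal F[\gamma,n]$ for normalized $\Psi$.

Tile $\Lambda$ with copies of this state and fill leftover cells with heavy atoms only. Different copies do not interact, since the light orbitals stay away from the faces. This proves $\liminf P_M^I\ge P_\infty^I$. ∎

### B. Response of the light Fermi sea

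To test stability we need the energy of a Fermi sea in a weak potential, with the exact second-order coefficient. Frank, Lewin, Lieb and Seiringer [14] justified second-order perturbation theory for a fixed potential whose amplitude tends to zero. They also proved a bound valid for all potentials, but with a constant that is not sharp. We need both features at once. The perturbation series does not supply this directly, because the Fermi sea has no gap.

**Result 2.** *Let $d=2$ or $3$, $\epsilon>0$ and $\rho_0=p'(\epsilon)$. For every $\eta>0$ there is a $\delta>0$ such that, for all $L$ and all real $U$ with $|U|\le\delta$,*

$${\rm Tr}(-\Delta-\epsilon+U)_-\le\int_\Lambda\Big[p(\epsilon)-\rho_0U+\tfrac12\big(\nu(\rho_0)+\eta\big)U^2\Big].\tag{12}$$

Scale to $\epsilon=1$, write $A=k^2-1$, and extend $U$ periodically. Let ${\rm tr}$ denote the trace per unit volume, $\|\cdot\|_2$ the associated Hilbert–Schmidt norm, and an overbar the spatial average. Dirichlet eigenvalues lie above those of each Bloch sector. It therefore suffices to bound ${\rm tr}(A+U)_-$.

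*Closed loops.* The mechanism is that a particle on a closed path must reverse direction, and a given momentum transfer can reverse only a small part of the Fermi surface. For $\omega>0$, split the propagator $R=(A-i\omega)^{-1}$ as in one-dimensional scattering theory:

$$R=R^++R^-,\qquad R^\pm(k)=\frac1{2\zeta(\pm k_d-\zeta)},\qquad \zeta=\sqrt{1+i\omega-k_\perp^2}.\tag{13}$$

Here ${\rm Re}\,\zeta,{\rm Im}\,\zeta>0$ and $2\,{\rm Re}\,\zeta\,{\rm Im}\,\zeta=\omega$, so $|R^\pm|\le1/\omega$. In real space $R^\pm$ is supported on $\pm x_d>0$. Negative frequencies follow by complex conjugation. We claim that

$$B(\omega)\equiv\sup_q\int\frac{d^dk}{(2\pi)^d}\,|R^+(k)R^-(k-q)|\le C\begin{cases}\omega^{-11/12},&\omega\le1,\\ \omega^{-1/2},&\omega\ge1.\end{cases}\tag{14}$$

For $\omega$ bounded away from zero this follows from $B\le C\int|R^+|^2$. For small $\omega$, put $\sigma=1-k_\perp^2$ and $\beta=\omega^{1/3}$, and consider the measure $\omega|R^+|^2d^dk$. In $k_d$ it is a Lorentzian with center ${\rm Re}\,\zeta$, width ${\rm Im}\,\zeta$, and weight

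$$\frac{\pi\omega}{4|\zeta|^2\,{\rm Im}\,\zeta}\le C|\sigma|^{-1/2}.$$

For $\sigma<0$ the weight is also at most $C\omega|\sigma|^{-3/2}$. The total mass is therefore bounded, and the region $\sigma\le\beta$ has mass $O(\sqrt\beta)$. For $\sigma>\beta$ we have $|\zeta-\sqrt\sigma|\le\beta^{5/2}$. Hence the mass outside the layer

$$\Sigma=\{\sigma>\beta,\ |k_d-\sqrt\sigma|<\beta^2\}$$

is $O(\sqrt\beta)$. The same holds for $R^-$ and $-\Sigma$.

If $k\in\Sigma$ and $k-q\in-\Sigma$, then

$$\Big|\sqrt{1-k_\perp^2}+\sqrt{1-(k_\perp-q_\perp)^2}-q_d\Big|<2\beta^2.$$

The sum of square roots has second derivative at most $-2$ along every line. The allowed $k_\perp$ thus have measure $O(\beta)$, uniformly in $q$, and the overlap has mass $O(\sqrt\beta)$. Cauchy–Schwarz on the three regions $k\notin\Sigma$, $k-q\notin-\Sigma$ and the overlap gives $\omega B\le C\beta^{1/4}$. This is Eq. (14).

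Now take $m\ge2$ periodic potentials with $|X_i|\le\min(|U|,\xi)$, and insert Eq. (13) into ${\rm tr}(X_1R\cdots X_mR)$. The term containing only $R^+$ vanishes, since a path with increasing $x_d$ cannot close. So does the term containing only $R^-$. In every other term, at least two potentials stand between propagators of opposite sign, and

$$\big\||R^+|^{1/2}X_i|R^-|^{1/2}\big\|_2^2\le B\,\overline{U^2}.$$

Bounding all other factors in operator norm gives

$$\big|{\rm tr}(X_1R\cdots X_mR)\big|\le2^m(\xi/|\omega|)^{m-2}B(|\omega|)\,\overline{U^2}.\tag{15}$$

*Resummation.* Let $X$ and $V$ be real with $|X|,|V|\le\min(|U|,\xi)$, where $\xi\le1/4$. Introduce an auxiliary temperature $T=\theta\xi$, with $0<\theta<1/2$ fixed, and Matsubara frequencies $\omega\in\pi T(2\mathbb Z+1)$. Define

$$J_\omega(z)={\rm tr}(XR_zVR),\qquad R_z=(A+zV-i\omega)^{-1}.$$

For $|\omega|\ge4\xi$, the series in $z$ converges at $z=1$, and Eq. (15) gives

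$$|J_\omega(1)-J_\omega(0)|\le C(\xi/|\omega|)B(|\omega|)\,\overline{U^2}.\tag{16}$$

For $|\omega|<4\xi$, the series still gives $|J_\omega|\le C|\omega|^{-11/12}\overline{U^2}$ on the disk $|z|\le\theta$. On the rectangle $|{\rm Re}\,z|\le2$, $|{\rm Im}\,z|\le2\theta$, the function $J_\omega$ is analytic and $\|R_z\|\le3/|\omega|$. Writing $J_\omega={\rm tr}[XR(1-zVR_z)VR]$ and using $\|R\|_2^2\le C/|\omega|$, we find $|J_\omega|\le C_\theta|\omega|^{-1}\overline{U^2}$ there.

The two-constants theorem, that is, the maximum principle for $\ln|J_\omega|$ between the disk and the rectangle, interpolates these two bounds. For some $\alpha=\alpha(\theta)\in(0,1/12]$,

$$|J_\omega(0)|+|J_\omega(1)|\le C_\theta\,\xi^{\alpha-1}\,\overline{U^2}.\tag{17}$$

The Fermi function satisfies $f_T(A+V)-f_T(A)=T\sum_\omega R_1VR$. Separating the part linear in $V$ gives

$${\rm tr}\,Xf_T(A+V)=\rho_T\overline X-\overline{X\chi_TV}+T\sum_\omega\big[J_\omega(1)-J_\omega(0)\big].\tag{18}$$

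Here $\rho_T=\rho_0+O(T^2)$ is the free density, and $\chi_T$ is the Lindhard function, acting as a Fourier multiplier. The remainder converges in trace norm, its terms being $O(|\omega|^{-3/2})$ at large $\omega$. Only $O(1/\theta)$ frequencies have $|\omega|<4\xi$. By Eqs. (14), (16) and (17), the remainder is therefore $O_\theta(\xi^\alpha\overline{U^2})$.

At zero temperature,

$$\chi(q)=\int_0^1p''\big(1-y(1-y)q^2\big)\,dy\le p''(1)=\nu(\rho_0),$$

because $p''$ is nondecreasing for $d\ge2$. Near $\epsilon=1$, $\chi$ is Hölder continuous in the Fermi energy with exponent $1/2$, uniformly in $q$. For $d=3$ this follows from $p''(\epsilon)\propto\sqrt{\epsilon_+}$, and for $d=2$ from $4\pi\chi=1-(1-4\epsilon/q^2)_+^{1/2}$. Averaging over the Fermi energy then gives $\chi_T=\chi+O(\sqrt T)$.

It remains to replace $f_T(A+V)$ by the Fermi projection $\Pi_V$ of $A+V$. We have

$$|1_{x<0}-f_T(x)|\le CT\,{\rm Im}(x-i\pi T)^{-1}.$$

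The replacement thus costs at most $CT\,{\rm tr}(|X|\,{\rm Im}R_1)$, evaluated at $\omega=\pi T$. Write $R_1=R-R_1VR$. The first part contributes at most $CT\overline{|X|}$, with $C$ independent of $\theta$. The second is bounded by Eq. (17), with $|X|$ in place of $X$. Altogether,

$${\rm tr}\,X\Pi_V=\rho_0\overline X-\overline{X\chi V}+O\big(\theta\xi\,\overline{|X|}\big)+O_\theta\big(\xi^\alpha\,\overline{U^2}\big).\tag{19}$$

*Switching on the potential.* We turn on $U$ in order of increasing amplitude, so that the auxiliary temperature always matches the amplitude being added. For $0<\xi\le\delta$, let

$$V_\xi=\max\big(-\xi,\min(U,\xi)\big),\qquad X_\xi=\xi\,\partial_\xi V_\xi=\xi\,{\rm sgn}(U)\,1_{|U|>\xi}.$$

By uniform approximation we may assume that $U$ takes finitely many values, so that $V_\xi$ is piecewise linear in $\xi$. The Hellmann–Feynman formula gives

$$\partial_\xi{\rm tr}(A+V_\xi)_-=-\xi^{-1}{\rm tr}\,X_\xi\Pi_{V_\xi}$$

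for almost every $\xi$. Insert Eq. (19), integrate, and use $\int_0^\delta\overline{|X_\xi|}\,d\xi=\overline{U^2}/2$. The result is

$${\rm tr}(A+U)_-=p(1)-\rho_0\overline U+\tfrac12\overline{U\chi U}+O(\theta+C_\theta\delta^\alpha)\,\overline{U^2}.\tag{20}$$

Choosing first $\theta$ and then $\delta$ small, and using $\chi\le\nu(\rho_0)$, proves Eq. (12). ∎

### C. Stoner criterion

Take any densities $\rho_0,n_0>0$, and let $\epsilon=t'(\rho_0)$. The uniform mixture solves the mean-field equations when

$$\mu=\epsilon+Gn_0,\qquad \mu'=t'(n_0)+G\rho_0.\tag{21}$$

Its mean-field pressure is $P_0=p(\epsilon)+\mu'n_0-t(n_0)$. Let $I=[n_0-\delta,n_0+\delta]$.

**Result 3.** *Let $d=2$ or $3$. If $g\sqrt{\nu_\uparrow\nu_\downarrow}=\lambda<1$, then $\lim_MP^I_M=P_0$ for all sufficiently small $\delta$. More precisely, for any $c<(1-\lambda^2)/2\nu(n_0)$ and sufficiently small $\delta$, every many-body state of the restricted ensemble obeys*

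$$\langle K\rangle\ge-P_0L^d+c\Big\langle\int(n_Y-n_0)^2\Big\rangle-C\varepsilon_ML^d.\tag{22}$$

*If $\lambda>1$, then $\lim_MP_M^I>P_0$ for every $\delta$.*

To prove this, apply Eq. (12) with $U=G(n-n_0)$, and expand $t(n)$ about $n_0$ in Eq. (5). The linear terms cancel by Eq. (21). The quadratic coefficient is

$$\frac12\Big[\frac1{\nu(n_0)}-G^2\nu(\rho_0)\Big]=\frac{1-\lambda^2}{2\nu(n_0)},$$

up to an error that vanishes with $\delta$. Equation (6) now gives Eq. (22), so $P^I_\infty\le P_0$ for $\lambda<1$. The constant profile $n_0$ attains $P_0$.

For $\lambda>1$, the constant profile $n_0+u$ has pressure $P_0+(\lambda^2-1)u^2/2\nu(n_0)+O(u^3)$. This exceeds $P_0$ for small $u\neq0$. ∎

The criterion of Ref. [2] is therefore exact for the Hamiltonian (1) at large mass ratio, at every composition. Below it, every weak modulation of the heavy density costs energy, at any wavelength and however the light atoms respond. Above it, no barrier protects the uniform mixture.

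## III. Phase diagram

We now remove the restriction on the heavy density and ask when a locally stable state is the true ground state.

### A. Grand canonical ensemble

Constant profiles and Weyl's law give $P_\infty\ge P_{\rm St}$. For the opposite direction, let $\kappa_d\le1$ be the best constant in the Lieb–Thirring inequality [15],

$${\rm Tr}(-\Delta\gamma)\ge\kappa_d\int t(\rho_\gamma),\qquad 0\le\gamma\le1.\tag{23}$$

If $\kappa_3=1$, as Lieb and Thirring conjectured, then inserting Eq. (23) into Eq. (4) gives $P_\infty=P_{\rm St}$ for all parameters in three dimensions. The conjecture is open. Read and Schulz [16] proved the bound $L_{1,d}\le(2/\sqrt3)L_{1,d}^{\rm cl}$, whose dual form is $\kappa_d\ge(3/4)^{1/d}$. We next treat two regimes that do not need the conjecture.

*Weak coupling.* Put $D(\rho,\rho_0)=t(\rho)-t(\rho_0)-t'(\rho_0)(\rho-\rho_0)$, and let $\Pi$ be the free Fermi sea of density $\rho_0$ in $\mathbb R^d$. Theorem 2.1 of Ref. [14] states that for $d\ge2$ there is a $\kappa_+>0$ with

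$${\rm Tr}(-\Delta-\epsilon)(\gamma'-\Pi)\ge\kappa_+\int D(\rho_{\gamma'},\rho_0)$$

for all $0\le\gamma'\le1$ of finite relative kinetic energy.

Take $\gamma'=\gamma+\varphi\Pi\varphi$, where $0\le\varphi\le1$ is smooth, vanishes on $\Lambda$, and equals one beyond unit distance from it. The left side is then

$${\rm Tr}(-\Delta-\epsilon)\gamma+p(\epsilon)\int(1-\varphi^2)+\rho_0\int|\nabla\varphi|^2.$$

At the chemical potentials (21) we obtain

$$\mathcal F+P_0L^d\ge\int_\Lambda\big[\kappa_+D(\rho_\gamma,\rho_0)+D(n,n_0)+G(\rho_\gamma-\rho_0)(n-n_0)\big]-O(L^{d-1}).\tag{24}$$

For $d=2$ the integrand is a quadratic form, nonnegative when $\lambda^2\le\kappa_+$. For $d=3$, $D$ grows quadratically near its minimum and at least linearly beyond. The cross term is negative only when one density deviation is negative, and hence bounded. The integrand is therefore nonnegative for small enough $G$, depending on $\rho_0$ and $n_0$. In both cases $P_\infty=P_{\rm St}=P_0$.

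*Strong coupling.* Set $\mu=1$ by scaling, and write $p=p(1)$. We show that there is a constant $0<\rho_*<p$ such that every finite-rank projection $\gamma$ satisfies

$${\rm Tr}(-\Delta-1)\gamma\ge-p\,|\{\rho_\gamma>\rho_*\}|-\int_{\rho_\gamma\le\rho_*}\rho_\gamma.\tag{25}$$

The argument combines ideas of Li and Yau [17] and Rumin [18] with a density-dependent cutoff like that of Ref. [19].

Let $u=\sqrt{\rho_\gamma}$, $u_1=\sqrt p/2$ and $u_*=\beta u_1/(1+\beta)$, with $0<\beta<1$ to be fixed. Let $F(u)$ vanish for $u\le u_*$, equal $u$ for $u\ge u_1$, and be linear in between, where its slope is $1+\beta$. Define

$$\phi=F(u)/u,\qquad \gamma'=\phi\gamma\phi,\qquad \Omega=\{u>u_*\},\qquad S=\{u_*<u<u_1\}.$$

The kinetic energy densities of $\gamma$ and $\gamma'$ obey $\tau'=\phi^2(\tau-|\nabla u|^2)+|\nabla F(u)|^2$ and $\tau\ge|\nabla u|^2$. Hence $\tau\ge\tau'-3\beta\tau'1_S$. On $S$ we also have $u^2-F(u)^2\le\beta p/2$. Therefore

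$${\rm Tr}(-\Delta-1)\gamma\ge{\rm Tr}(-\Delta-1)\gamma'-\int_{\Omega^c}\rho_\gamma-3\beta\int_S\tau'-\tfrac12\beta p|S|.\tag{26}$$

Put $W=(1-k^2)_+^{1/2}$ and $Q=1_\Omega-\gamma'$, so that $0\le Q\le1$. Then

$${\rm Tr}(-\Delta-1)\gamma'=-p|\Omega|+{\rm Tr}\,WQW+E_>,\qquad E_>={\rm Tr}(k^2-1)_+\gamma'.$$

For $x\in\Omega$, the kernel $(WQ)(\cdot,x)$ is the difference of a function of norm $\sqrt p$ and one of norm at most $F(u(x))$. Using $Q\ge Q^2$,

$${\rm Tr}\,WQW\ge\int_\Omega\big(\sqrt p-F(u)\big)_+^2\ge\tfrac14p|S|.$$

Next split the orbitals into their parts with $k^2\le2$ and $k^2>2$. The first part has bounded kinetic energy density because $\gamma'\le1$. This gives $\int_S\tau'\le C|S|+4E_>$. For small $\beta$, the positive terms $E_>$ and $p|S|/4$ absorb the last two terms of Eq. (26). This proves Eq. (25) with $\rho_*=u_*^2$.

Now take $\mu'=\mu=1$ and $G\rho_*\ge1$. Minimizing Eq. (4) over $n$ replaces its integrand by $-p(1-G\rho_\gamma)$, which vanishes where $\rho_\gamma>\rho_*$. On $[0,\rho_*]$ the convex function $\rho+p(1-G\rho)$ is at most $p$, since this is true at both ends. Equation (25) therefore gives $\mathcal F\ge-pL^d$. By scaling and monotonicity in the chemical potentials,

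$$P_\infty=P_{\rm St}=\max\{p(\mu),p(\mu')\}\qquad\text{if } G\ge C\bar\mu^{1-d/2},\quad \bar\mu=\max(\mu,\mu')>0.\tag{27}$$

### B. Canonical ensemble

The ground-state energy density $e_M(\rho,n)$ is convex and is the Legendre transform of $P_M$ [20]. The convex functions $P_M$ converge locally uniformly, and $P_M\ge\max\{p(\mu),p(\mu')\}$. For $\rho,n>0$ the maximizing chemical potentials therefore stay bounded. It follows that $e_M\to e_\infty$, the Legendre transform of $P_\infty$.

Let $e_{\rm St}$ be the convex envelope of $e_{\rm MF}$, which is the Maxwell construction used in Ref. [2]. Equation (23) gives, at all couplings,

$$(3/4)^{1/d}\,e_{\rm St}\le e_\infty\le e_{\rm St}.\tag{28}$$

In three dimensions the prefactor exceeds $0.908$. At given densities, Sec. III A shows that $e_\infty=e_{\rm MF}$ at weak coupling. At strong coupling $e_\infty=t(\rho+n)$, the energy of two pure domains.

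We will need one consequence of convexity. Suppose that $e_{\rm St}$ is differentiable at positive densities $(\rho,n)$, with gradient $(\mu,\mu')$. Then

$$e_\infty(\rho,n)=e_{\rm St}(\rho,n)\iff P_\infty(\mu,\mu')=P_{\rm St}(\mu,\mu').\tag{29}$$

Indeed, equal pressures give $e_\infty\ge\mu\rho+\mu'n-P_{\rm St}=e_{\rm St}$. Conversely, where $e_\infty\le e_{\rm St}$ touches its upper bound, any supporting plane of $e_\infty$ must be the tangent plane of $e_{\rm St}$.

## IV. Textured phases

In two dimensions $\lambda=G/4\pi=\sqrt M/(2|\ln a|)$, independently of the densities, and

$$e_{\rm St}=2\pi\big[\rho^2+n^2+2\min(\lambda,1)\rho n\big].\tag{30}$$

Mean-field theory thus predicts a direct transition at $\lambda=1$ [3]. Domain patterns near the transition have been seen in density-functional calculations for trapped gases [21]. We now show that the bulk many-body system has an intermediate phase.

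**Result 4.** *Let $d=2$ and $\rho,n>0$. There are couplings*

$$0<\lambda_-<1,\qquad 1.02<\lambda_+<\infty,$$

*such that $e_\infty<e_{\rm St}$ if and only if $\lambda_-<\lambda<\lambda_+$. The upper boundary does not depend on the densities. The lower boundary satisfies $\limsup_{\rho/n\to0}\lambda_-\le\sqrt{\kappa_2}<0.967$.*

*At each coupling in this window there are lengths $\ell_1<\ell_2$ and a constant $c>0$, independent of $M$, such that for large $M$ and $L\to\infty$ every ground state has*

$$L^{-2}\Big\langle\int\big|n_Y^{(\ell_1)}-n_Y^{(\ell_2)}\big|\Big\rangle\ge c.\tag{31}$$

*Here $n^{(\ell)}$ denotes the average of $n$ over a grid of squares of side $\ell$.*

Each square contains of order $\sqrt M$ heavy atoms, so Eq. (31) describes a collective modulation on the scale of the light-atom spacing. It rules out both a uniform mixture and macroscopic uniform domains.

### A. Self-trapping

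A light atom can lower its energy by digging a hole in the heavy fluid. For $\mu'>0$, minimizing Eq. (4) over $n$ gives

$$\min_n\mathcal F+p(\mu')L^2\ge{\rm Tr}(-\Delta\gamma)-2\pi\lambda^2\int\rho_\gamma^2+(\lambda\mu'-\mu)\,{\rm Tr}\,\gamma,\tag{32}$$

with equality when $4\pi\lambda\rho_\gamma\le\mu'$ everywhere. The first two terms on the right scale alike under dilations, so any bounded density can be dilated to meet this condition without changing the sign of their sum. Comparing with Eq. (23),

$$P_\infty(\lambda\mu',\mu')=p(\mu')\iff\lambda^2\le\kappa_2.\tag{33}$$

Mean-field theory would give the condition $\lambda\le1$ instead. The difference arises because $\kappa_2<1$, a known property of two dimensions [15] that also underlies the Townes-soliton clusters of Ref. [9].

For an explicit bound, take one orbital with density

$$\rho_\gamma=\frac3{\pi r_0^2}\Big(1+\frac{r^2}{r_0^2}\Big)^{-4}.$$

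It has ${\rm Tr}(-\Delta\gamma)=12/(5r_0^2)$ and $2\pi\int\rho_\gamma^2=18/(7r_0^2)$. Hence $\kappa_2\le14/15$. Together with Ref. [16], this places the threshold (33) at $0.930<\sqrt{\kappa_2}<0.967$.

Now take $\mu'=\mu$ and $r_0^2=12\lambda/\mu$. Equation (32) is then an equality, and its right side is

$$\mu\Big(\frac{11\lambda}{14}+\frac1{5\lambda}-1\Big).\tag{34}$$

This is negative for $1\le\lambda\le1.02$, and remains so when the orbital is cut off in a large enough box. Since $P_\infty$ is a supremum over boxes, $P_\infty(\mu,\mu)>p(\mu)$ throughout that range.

### B. Extent of the textured phase

For $\lambda\ge1$, the gradient of Eq. (30) is $\mu=\mu'=4\pi(\rho+n)$. By Eq. (29), $e_\infty=e_{\rm St}$ exactly when $P_\infty(\mu,\mu)=p(\mu)$. Both sides scale as $\mu^2$, so this condition involves only $\lambda$.

The pressure $P_\infty$ is a supremum of functions affine in $(\mu,\mu',G)$. It is therefore jointly convex and continuous, and it is nonincreasing in $G$. The condition thus holds on a half-line $[\lambda_+,\infty)$. Equation (34) gives $\lambda_+>1.02$, and Eq. (27) gives $\lambda_+<\infty$.

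For $\lambda\le1$, joint convexity of $P_\infty$ implies that $e_\infty$ is concave and continuous in $\lambda$. The difference $e_{\rm St}-e_\infty$ is then convex and nonnegative. It vanishes for $\lambda^2\le\kappa_+$ by Eq. (24), and we have just shown that it is positive at $\lambda=1$. It therefore vanishes precisely up to some $\lambda_-\in(0,1)$.

Finally, fix $n$ and $\sqrt{\kappa_2}<\lambda<1$. As $\rho\to0$, the gradient of $e_{\rm St}$ tends to $4\pi n(\lambda,1)$. There $P_{\rm St}=p(\mu')<P_\infty$ by Eq. (33). Continuity and Eq. (29) give $\lambda_-<\lambda$ for small $\rho/n$.

### C. Density modulation

Let $\Delta e=e_{\rm St}-e_\infty>0$, and let $(\mu,\mu')$ be the gradient of $e_{\rm St}$. By Eqs. (6) and (8), canonical ground states satisfy

$$\langle\Phi_L[n_Y]\rangle\le\big(-P_{\rm St}-\Delta e+o(1)\big)L^2,\qquad \Big\langle\int t(n_Y)\Big\rangle\le CL^2.\tag{35}$$

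Take $\ell_1$ to be a power of $1/2$ and $\ell_2$ an integer, with $L$ a multiple of $\ell_2$. We compare $\Phi_L[n]$ with the mean-field value in three steps.

First, the minimizing $\gamma$ in Eq. (5) has $\rho_\gamma\le C$ and

$$\int|\nabla\rho_\gamma|\le2\big[{\rm Tr}\,\gamma\ {\rm Tr}(-\Delta\gamma)\big]^{1/2}\le CL^2.$$

Hence $\int|\rho_\gamma-\rho_\gamma^{(\ell_1)}|^2\le C\ell_1L^2$. Using this $\gamma$ as a trial state for $n^{(\ell_1)}$, together with convexity of $t$, gives

$$\Phi_L[n]\ge\Phi_L[n^{(\ell_1)}]-C\sqrt{\ell_1}\int[1+t(n)].$$

Secondly, Eq. (7) and convexity of $t$ give

$$\Phi_L[n^{(\ell_1)}]\ge\Phi_L[n^{(\ell_2)}]-C\int|n^{(\ell_1)}-n^{(\ell_2)}|.$$

Thirdly, Neumann bracketing on the squares of side $\ell_2$, where the potential is constant, gives

$$\Phi_L[n^{(\ell_2)}]\ge-(P_{\rm St}+C/\ell_2)L^2.$$

Combining these bounds with Eq. (35),

$$\Delta e\le C\sqrt{\ell_1}+\frac C{\ell_2}+\frac C{L^2}\Big\langle\int\big|n_Y^{(\ell_1)}-n_Y^{(\ell_2)}\big|\Big\rangle+o(1).$$

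Choosing $\ell_1$ small and $\ell_2$ large proves Eq. (31) and completes the proof of Result 4. ∎

## V. Discussion

A large mass ratio makes itinerant ferromagnetism accessible to a controlled many-body treatment. In this limit the modified Stoner criterion is exact as the limit of stability of the uniform mixture, in three dimensions and in two. The global phase diagram depends on dimension. In two dimensions the light atoms self-trap, and a textured phase takes over before the Stoner point is reached and persists beyond it. This phase lowers the energy at leading order, so it is missed by the mean-field phase diagram and by any weak-amplitude stability analysis.

The results have three limits. They concern the leading-order energy as $M\to\infty$ for purely repulsive potentials, so they do not give an accuracy for a particular mixture or describe decay from the upper branch of a Feshbach resonance. In three dimensions the Stoner criterion is unconditional, but exactness of the global phase diagram at intermediate coupling still depends on the Lieb–Thirring conjecture. In two dimensions we have proved density modulation but not crystalline order. Numerical evidence for periodic optimizers of related Lieb–Thirring inequalities [22] suggests that the textured phase may be a crystal, and this would be a natural next question.
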